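# Vortex lattice black holes in Einstein–Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider static solutions of the four-dimensional Einstein–Yang–Mills equations with negative cosmological constant and locally homogeneous data at infinity. We

- prove that black holes with no spatial Killing field bifurcate from the magnetic Reissner–Nordström–anti-de Sitter black holes, for horizons of every genus;
- obtain, for planar horizons, exact vortex lattice solutions in the whole range of gravitational couplings where the magnetic instability occurs, apart from a discrete set;
- show that at weak coupling these lattices have lower free energy than the homogeneous black brane, and that the triangular lattice is preferred.

## 1. The Einstein–Yang–Mills equations

Let $g$ be a metric on a four-manifold $M$ and $A$ a connection on an $SO(3)$-bundle over $M$. With cosmological constant $-3$ and gravitational coupling $\gamma>0$, the Einstein–Yang–Mills equations read

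$$\mathrm{Ric}(g)+3g=\gamma\,T(g,A),\qquad d_A^*F_A=0. \tag{1.1}$$

Here $T_{ij}=\langle F_{ik},F_j{}^k\rangle-\frac12|F|^2g_{ij}$ and $|F|^2=\frac12\langle F_{kl},F^{kl}\rangle$. We work in Riemannian signature, where (1.1) comes from the Lagrangian

$$\mathcal L(g,A)=\Big(-\frac{R_g+6}{2\gamma}+\frac12|F_A|^2\Big)dv_g. \tag{1.2}$$

Our solutions are static, so they are also Lorentzian solutions (Remark 3.3).

A constant magnetic Yang–Mills field is unstable [NO], and in flat space the unstable modes are expected to condense into a lattice of vortices [AO]. On an anti-de Sitter black brane the instability begins at a critical field strength [AEKS, Wo]. It has therefore been predicted that there are black holes which break the translation symmetry of their own boundary data and carry a vortex lattice, and that the preferred lattice is triangular.

The evidence has been formal or numerical. Expansions on a fixed metric are given in [BESS] in five dimensions and in [Wo] in four. Strydom [St] includes the gravitational backreaction in the quartic term of the free energy. For the related model with a charged scalar there is a perturbative treatment [MNO] and a numerical construction [DGP]. See also [RWe] for perturbative asymptotically flat black holes without rotational symmetry.

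On the rigorous side, Winstanley [Wi] constructed spherically symmetric solutions of (1.1). Radu and Winstanley [RWi] asked for solutions having only discrete symmetries. Chruściel, Delay and Klinger [CDK1] obtained large families of non-symmetric black holes by the implicit function theorem, but there the asymmetry is imposed through the boundary data. Delay [De] recently found symmetry-breaking vacuum solutions in dimension nine. To our knowledge, no proof that the predicted lattice black holes exist has been given. We give one here.

We use the following notation.

- $\Sigma$ is a closed oriented surface and $n\ge\max(1,|\chi(\Sigma)|)$ is an integer. If $\Sigma$ is a sphere, we take $n$ even and $n\ge6$.
- $h_1$ is a metric on $\Sigma$ of constant curvature and area $2\pi n$. For $b>0$ we put $h_b=h_1/b$. Its area form is $\omega$, and its curvature is $\kappa=\varepsilon b$, where $\varepsilon=\chi(\Sigma)/n\in[-1,1]$.
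- $L\to\Sigma$ is a hermitian line bundle of degree $n$, with a connection $D=d+ia_0$ such that $da_0=-b\,\omega$. The space of holomorphic $L$-valued one-forms is $\mathcal H$. By Riemann–Roch, $\dim\mathcal H=n-\chi(\Sigma)/2>0$.
- $\bar M=B\times\Sigma$, where $B$ is the closed unit disc with polar coordinates $(\varrho,\theta)$, and $z=1-\varrho^2$. The interior of $\bar M$ is $M$. *Static* means invariant under the action of $O(2)$ on $B$.
- The adjoint bundle is $\mathbb Re_3\oplus L$. A connection is a pair $A=(a,W)$, where $a$ is a connection on $L$ and $W$ is an $L$-valued one-form. Its curvature is
$$F_A=\big(da+\tfrac i2W\wedge\bar W,\ \ dW+ia\wedge W\big).$$

The magnetic Reissner–Nordström–anti-de Sitter solution, which we call the *normal solution*, is

$$g_0=z^{-2}\Big(u\,dt^2+\frac{dz^2}{u}+h_b\Big),\qquad A_0=(a_0,0), \tag{1.3}$$

where

$$u=1+\kappa z^2-(1+\kappa+q)z^3+qz^4,\qquad q=\tfrac12\gamma b^2,\qquad t=\theta/\nu,\qquad \nu=\tfrac12(3+\kappa-q).$$

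We call $(b,\gamma)$ *admissible* if $0\le q<\min(3,3+\kappa)$. The horizon is $\{z=1\}$, and $\nu$ is its surface gravity. The data at infinity are the conformal class of $dt^2+h_b$ and the connection $a_0$. When lifted to the universal cover $\tilde\Sigma$, they are invariant, up to gauge, under all orientation-preserving isometries of $\tilde\Sigma$.

Let $\lambda$ be the lowest eigenvalue of $H=-\partial_z u\,\partial_z$ on $[0,1]$, with a Dirichlet condition at $0$ and regularity at $1$. Let $f\ge0$ be its eigenfunction, with $\int_0^1f^2dz=1$. Put

$$m(b,\gamma)=\lambda-b.$$

We show in Section 2 that the equation $m=0$ determines an analytic curve $b=b_c(\gamma)$, $0\le\gamma<\gamma_*$, of admissible parameters. We call $\psi\in\mathcal H$ *normalized* if $|\psi|^2$, measured with $h_{b_c}$, has mean value one.

**Theorem 1.1.** *There is a set $Z\subset(0,\gamma_*)$, with no accumulation point in $[0,\gamma_*)$, such that the following holds for $\gamma\in(0,\gamma_*)\setminus Z$. For every small $s>0$ there are a number $b_s=b_c+O(s^2)$, a normalized $\psi_s\in\mathcal H$, and a smooth static solution of (1.1) of the form*

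$$g_s=g_0+O(s^2),\qquad A_s=\big(a_0+O(s^2),\ s f\psi_s+O(s^3)\big). \tag{1.4}$$

*Here $g_0$ is the normal metric with $b=b_s$, and the remainders are measured in the norms of Section 3. Moreover:*

*(a) $(g_s,A_s)$ has the same data at infinity as the normal solution with $b=b_s$.*

*(b) Locally uniformly in $0<z<1$,*
$$\operatorname{tr}\big(\mathrm{Ric}(g_s)+3g_s\big)^3=-\tfrac34\gamma^3b_c^2\,z^{12}u^2(f')^4\,|\psi_s|^4\,s^4+O(s^6). \tag{1.5}$$

*(c) In either signature, every Killing field of $g_s$ is a multiple of $\partial_t$, even after lifting to $\tilde\Sigma$.*

*If $\dim\mathcal H=1$, the solutions form an analytic curve.*

The zeros of $\psi_s$ are the vortices, and (1.5) shows that the metric itself carries their pattern.

For a torus, $\gamma_*$ is finite and cannot be improved for this bifurcation: if $\gamma\ge\gamma_*$, then $m>0$ on every non-extremal normal solution (Proposition 2.1).

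Our second result concerns a torus with $n=1$. Then $\dim\mathcal H=1$, and the lift to the plane is a lattice with one vortex per cell. Let $\tau$ be the shape of the lattice, and let $\Lambda^*$ be the dual lattice at $b=b_c$, of covolume $2\pi b_c$. Let $\mathcal E$ be the free energy per unit area relative to the normal solution with the same $b$ and $\gamma$. It is defined in (6.1).

**Theorem 1.2.** *Let $\mathcal C$ be a compact set of lattice shapes containing the triangular one. There is $\delta>0$ such that, for $0<\gamma<\delta$, $\tau\in\mathcal C$ and $0<b-b_c(\gamma)<\delta$, the curve of Theorem 1.1 contains exactly one solution with field $b$. It satisfies*

$$\mathcal E=-\frac{m(b,\gamma)^2}{4\beta(\gamma,\tau)}+O\big((b-b_c)^3\big)<0. \tag{1.6}$$

*The function $\beta$ is positive and analytic up to $\gamma=0$, and*

$$\beta(0,\tau)=\frac12\sum_{G\in\Lambda^*}e^{-|G|^2/2b_c}\,\big\langle f^2,\,H(H+|G|^2)^{-1}f^2\big\rangle_{L^2(0,1)}. \tag{1.7}$$

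*For each such $\gamma$ and $b$, the triangular lattice is the unique minimizer of $\mathcal E$ on $\mathcal C$.*

We do not know whether $Z$ is empty. We make no claim about dynamical stability, or about minimality among non-periodic solutions.

The proof combines two kinds of analysis. The Einstein equation is treated in weighted spaces on $(M,g_0)$, following [GL, Le]. The Yang–Mills equation is conformally invariant, so it becomes a regular boundary value problem on the compact manifold $\bar M$.

As in [CERS], we identify the lowest magnetic modes on the surface with holomorphic sections and use them in a Lyapunov–Schmidt reduction. The use of gauge invariance to remove the phase equation, and of Montgomery's theorem to select the lattice, has its counterpart for Abrikosov lattices in [TS].

Sections 2 and 3 describe the normal branch and fix the gauge. Section 4 treats the linearized equations. Theorem 1.1 is proved in Section 5 and Theorem 1.2 in Section 6. Appendix A contains two computations with lattices.

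## 2. The normal branch and the critical field

Write $u=(1-z)v$, where $v=1+z+(1+\kappa)z^2-qz^3$. For admissible parameters, $v(0)=1$ and $v\ge(3+\kappa-q)z^2$, so $v>0$ on $[0,1]$. Also,

$$u\,dt^2+\frac{dz^2}{u}=\frac{4\,d\varrho^2}{v}+\frac{4v\,\varrho^2d\theta^2}{v(1)^2}.$$

This is a smooth metric on $B$ that depends analytically on $(b,\gamma)$. Hence $\bar g_0=z^2g_0$ is a smooth product metric on $\bar M$, and $g_0$ is asymptotically hyperbolic.

The tensor $\mathrm{Ric}(g_0)+3g_0=\gamma T(g_0,A_0)$ has eigenvalue $qz^4$ on $T\Sigma$ and $-qz^4$ on $TB$. In particular,

$$\mathrm{Ric}(g_0)\le-(3-q)g_0<0. \tag{2.1}$$

The operator $H$ is the Dirichlet Laplacian of $B$ on radial functions. So $\lambda$ is simple and analytic in the parameters. Since $uf'=\lambda\int_z^1f$, we have $f'>0$ on $[0,1)$.

**Proposition 2.1.** *At every admissible zero of $m$ we have $\partial_bm<0$. For $\gamma=0$ there is exactly one admissible zero, and it has $\kappa<3$. It continues to an analytic curve $b_c(\gamma)$ of admissible zeros on a maximal interval $[0,\gamma_*)$.*

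*For a torus,*
$$\gamma_*=\frac{6}{\lambda_*^2},\qquad \lambda_*=\inf_{\phi(0)=0}\frac{\int_0^1(1-z)^2(1+2z+3z^2)\,\phi'^2}{\int_0^1\phi^2}\ \ge\ \frac14,$$
*and $m>0$ for all admissible parameters with $\gamma\ge\gamma_*$.*

*Proof.* We have $u=1-z^3+\kappa z^2(1-z)-qz^3(1-z)$. At a zero of $m$, $b=\int uf'^2$. First-order perturbation theory gives

$$b\,\partial_bm=\int\big(\kappa z^2-2qz^3\big)(1-z)f'^2-b=-\int\big(1-z^3+qz^3(1-z)\big)f'^2<0 .$$

Let $\gamma=0$. Then $m>0$ for small $b$, and the trial function $z$ gives $\lambda\le(9+\kappa)/4$. The value $b=9/(4-\varepsilon)$ is admissible, and $m\le0$ there. So there is a zero with $b\le 9/(4-\varepsilon)\le3$. It is unique because $\partial_bm<0$ at all zeros.

Thus $\kappa\le3$. Equality would force $z$ to be an eigenfunction for $\kappa=3$, which it is not. The implicit function theorem gives the curve.

For a torus, $\lambda=\lambda(q)$ decreases strictly on $[0,3)$ to the limit $\lambda_*$. Hardy's inequality gives $\lambda_*\ge1/4$. The zeros of $m$ are

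$$b=\lambda(q),\qquad \gamma=2q/\lambda(q)^2,$$

and this $\gamma$ increases from $0$ to $6/\lambda_*^2$. Finally, if $\gamma\ge6/\lambda_*^2$ and $q<3$, then $b<\sqrt{6/\gamma}\le\lambda_*<\lambda(q)$. ∎

## 3. Gauge fixing

Let $C^{j,1/2}_\mu=z^\mu C^{j,1/2}(M,g_0)$ be the weighted Hölder spaces of [Le]. Up to equivalence of norms, they do not depend on $(b,\gamma)$. We use the following facts about symmetric two-tensors [Le, Lemmas 3.6 and 3.7]:

$$z^2\,C^{2,1/2}_{5/2}\subset C^{2,1/2}(\bar M),\qquad z^2\,C^{1,1/2}(\bar M)\subset C^{1,1/2}_4, \tag{3.1}$$

and the inclusion $C^{1,1/2}_4\subset C^{0,1/2}_{5/2}$ is compact.

We look for static solutions of the form

$$g=g_0+\gamma k,\qquad A=A_0+\xi,\qquad \xi=(\alpha,W).$$

Here $k\in C^{2,1/2}_{5/2}$, and $\xi\in C^{2,1/2}(\bar M)$ has vanishing pull-back to $\partial M$. These conditions fix the data at infinity.

By (3.1), $\bar g=z^2g$ is of class $C^{2,1/2}$ on $\bar M$. We have $T(g,A)=z^2T(\bar g,A)$, and the Yang–Mills equations for $g$ and $\bar g$ are equivalent.

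Let $\mathcal B_g=\delta_g+\frac12d\operatorname{tr}_g$ be the Bianchi operator, and put $\varphi=d_{A_0}^{*\bar g_0}\xi$. Define $\Phi=(E,Y,\varphi|_{\partial M})$ by

$$E=\gamma^{-1}\big(\mathrm{Ric}(g)-\mathrm{Ric}(g_0)\big)+3k+\delta_g^*\mathcal B_{g_0}k-T(g,A)+T(g_0,A_0),$$

$$Y=d_A^{*\bar g}F_A+d_A\varphi .$$

By (3.1), $\Phi$ takes values in the static part of

$$C^{0,1/2}_{5/2}\times C^{0,1/2}(\bar M)\times C^{1,1/2}(\partial M).$$

It is analytic in $(k,\xi,b,\gamma)$ for small $(k,\xi)$, including at $\gamma=0$. It vanishes at $(k,\xi)=0$, and it is equivariant under $W\mapsto e^{i\vartheta}W$.

**Lemma 3.1.** *Let $\sigma$ be either the section $e_3$, or a $C^1$ section of the adjoint bundle vanishing on $\partial M$. Then*
$$\langle d_A^{*\bar g}F_A,\,d_A\sigma\rangle_{L^2(\bar g)}=0 .$$

*Proof.* If $\sigma$ is smooth with compact support, the pairing equals $\langle F_A,[F_A,\sigma]\rangle=0$. Such sections are dense in $H^1_0$.

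For $\sigma=e_3$, the form $d_Ae_3=(0,-iW)$ has vanishing pull-back to $\partial M$. So the same integration by parts has no boundary term. ∎

**Proposition 3.2.** *If $(k,\xi)$ is small and $\Phi(k,\xi)=0$, then $\varphi=0$ and $(g,A)$ is a smooth solution of (1.1) on $M$.*

*Proof.* The system $E=0$, $Y=0$ is elliptic, so its solution is smooth on $M$. Pair $Y=0$ with $d_A\varphi$. Lemma 3.1 gives $d_A\varphi=0$, and since $\varphi$ vanishes on $\partial M$, we get $\varphi=0$. Thus the Yang–Mills equation holds, and therefore $\mathcal B_gT=0$.

With $\zeta=\gamma\mathcal B_{g_0}k$, the equation $\gamma E=0$ reads

$$\mathrm{Ric}(g)+3g-\gamma T+\delta_g^*\zeta=0 .$$

Applying $\mathcal B_g$ gives $(\nabla^*\nabla-\mathrm{Ric}(g))\zeta=0$. By (2.1), $\mathrm{Ric}(g)<0$. Since $|\zeta|\to0$ at infinity, the maximum principle gives $\zeta=0$. ∎

**Remark 3.3.** Invariance under $O(2)$ implies that $g=N^2dt^2+g^{(3)}$ and that $A$ has no $dt$ component. The reduced equations do not involve the sign of $N^2$. So $(-N^2dt^2+g^{(3)},A)$ solves (1.1) in Lorentzian signature.

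Near the centre of $B$, with Cartesian coordinates $x_1,x_2$, smooth $O(2)$-invariant tensors are expressed through $dx_1^2+dx_2^2$, $d(\varrho^2)$ and smooth functions of $\varrho^2$. Replacing $x_1^2+x_2^2$ by $x_1^2-x_0^2$, and $dx_2^2$ by $-dx_0^2$, shows that the Lorentzian solution extends smoothly to a bifurcate Killing horizon with surface gravity $\nu$.

## 4. The linear problem

By equivariance under $W\mapsto -W$, the linearization of $\Phi$ at zero splits into two operators. The *charged* operator $\mathcal P$ acts on $W$, and the *neutral* operator $\mathcal N$ acts on $y=(k,\alpha)$. In this section, adjoints on forms are taken with respect to $\bar g_0$.

We begin with the charged operator. Decompose $W=W_B+W^{1,0}+W^{0,1}$, where $W_B$ is the component along $B$ and the other two are the components along $\Sigma$. Pointwise,

$$2\big\langle da_0,\tfrac i2W\wedge\bar W\big\rangle=-b|W^{1,0}|^2+b|W^{0,1}|^2 .$$

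Hence $\mathcal PW=(PW,\,D^*W|_{\partial M})$, where

$$PW=(D^*D+DD^*)W-bW^{1,0}+bW^{0,1}.$$

With the relative boundary conditions, namely vanishing pull-back of $W$ and $D^*W=0$ on $\partial M$, this is a self-adjoint elliptic problem; see [Sc].

**Proposition 4.1.** *If $m>0$, then $\mathcal P$ is invertible. If $m=0$, then $\mathcal P$ has kernel $\mathcal K=f\mathcal H$, and its range has complement $\mathcal K\times\{0\}$. For all $\psi\in\mathcal H$ and all radial $\phi$,*

$$D^*(\phi\psi)=0,\qquad P(\phi\psi)=\big((H-b)\phi\big)\psi. \tag{4.1}$$

*Proof.* Since $\bar g_0$ is a product, $D^*D+DD^*=\Delta_B+\Delta_\Sigma$. The two terms are the Hodge Laplacians of the factors, the second one twisted by $L$. The boundary conditions separate too, and the components along $\Sigma$ satisfy the Dirichlet condition.

On $\Sigma$ we have $D^*\psi=\pm i*D\psi$ for forms of type $(1,0)$ and $(0,1)$ respectively. Therefore

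$$|D\psi|^2+|D^*\psi|^2=2|D\psi^{1,0}|^2+2|D\psi^{0,1}|^2 .$$

So $\Delta_\Sigma$ preserves types and is nonnegative. Its kernel on $(1,0)$-forms is $\mathcal H$. This gives (4.1).

It follows that $P\ge\lambda-b$ on $W^{1,0}$, with equality exactly on $f\mathcal H$, and that $P\ge\lambda+b$ on $W^{0,1}$. On $W_B$, the operator $P$ is bounded below by the lowest eigenvalue of $D^*D$ on sections of $L$ over $\Sigma$. This eigenvalue is positive, because $L$ has no nonzero parallel section. The assertions now follow from the Fredholm alternative. ∎

For the neutral operator we need two published results. Below, $\Delta_L$ is the Lichnerowicz Laplacian.

- On a smoothly conformally compact, asymptotically hyperbolic four-manifold, the operator $\Delta_L+6:C^{2,1/2}_\mu\to C^{0,1/2}_\mu$ is Fredholm of index zero for $0<\mu<3$. Its kernel is its $L^2$-kernel [Le, Theorem C and Proposition D].
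- For the four-dimensional Riemannian Kottler metrics with cosmological constant $-3$, this $L^2$-kernel is zero. The only exception is the spherical black hole with horizon radius $1/\sqrt3$ [CDK2].

The Kottler metrics are the metrics (1.3) with $q=0$, and the exceptional one has $\kappa=3$.

**Proposition 4.2.** *Along the curve $b=b_c(\gamma)$, the operator $\mathcal N$ is invertible outside a set $Z\subset(0,\gamma_*)$ with no accumulation point in $[0,\gamma_*)$.*

*Proof.* We have

$$\mathcal N(k,\alpha)=\Big(\tfrac12(\Delta_L+6)k-\gamma\,\partial_gT\cdot k-\partial_AT\cdot\alpha,\quad \Delta\alpha+\gamma Sk,\quad d^*\alpha|_{\partial M}\Big),$$

where $S$ is a bounded operator. The two terms involving $T$ map into $C^{1,1/2}_4$, so they are compact. Without them, $\mathcal N$ is triangular.

The first diagonal block is Fredholm, by the first result above. The second is $\alpha\mapsto(\Delta\alpha,d^*\alpha|_{\partial M})$. By Hodge theory [Sc], its kernel and cokernel are isomorphic to

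$$H^1(\bar M,\partial M;\mathbb R)\cong H_3(\bar M;\mathbb R)=0 .$$

Averaging over $O(2)$ commutes with all these operators, so the same statements hold on static tensors. Thus $\mathcal N$ is an analytic family of Fredholm operators.

At $\gamma=0$ the full operator $\mathcal N$ is triangular. Its first block is invertible there, because $\kappa<3$ by Proposition 2.1. So $\mathcal N$ is invertible at $\gamma=0$, and the analytic Fredholm theorem finishes the proof. ∎

## 5. Bifurcation analysis

Fix $\gamma\in[0,\gamma_*)\setminus Z$, and let $f$ and $\mathcal K$ refer to $b=b_c$.

If $\Sigma$ is a sphere, we impose one more symmetry. The degree $n-2$ of the divisors of $\mathcal H$ is even and at least four, so it is a sum of fours and sixes. The binary tetrahedral group $\Gamma$ has orbits of these sizes on $\Sigma$. Hence some nonzero element of $\mathcal H$ has a $\Gamma$-invariant divisor.

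After twisting the action of $\Gamma$ on $L$ by a character, this element is invariant. We then restrict all spaces, including $\mathcal H$, to their $\Gamma$-invariant parts. The results of Sections 3 and 4 remain valid on these subspaces.

In every case, the lift to $\tilde\Sigma$ of a nonzero $\psi\in\mathcal H$ has a discrete zero set with at least three points.

### 5.1. Reduction

Let $\psi\in\mathcal H$ be normalized, and let $\psi^\perp$ be its complex orthogonal complement in $\mathcal H$. We set

$$y=s^2\hat y,\qquad W=s(f\psi+w),\qquad w\perp\mathcal K .$$

Write $\Phi^0$ and $\Phi^1$ for the neutral and charged parts of $\Phi$. We first solve the modified system

$$s^{-2}\Phi^0=0,\qquad s^{-1}\Phi^1=\big(f(i\eta\psi+\psi'),\,0\big). \tag{5.1}$$

The unknowns are $\hat y$, $w$, $b$, $\eta\in\mathbb R$ and $\psi'\in\psi^\perp$.

Since $\Phi^0$ is even in $W$ and $\Phi^1$ is odd, (5.1) is analytic in $s^2$. At $s=0$ it becomes

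$$\mathcal N\hat y+Q(f\psi+w)=0,\qquad \mathcal P(f\psi+w)=\big(f(i\eta\psi+\psi'),0\big),$$

where $Q$ is quadratic. This system is solved by

$$b=b_c,\qquad w=0,\qquad \eta=0,\qquad \psi'=0,\qquad \hat y=-\mathcal N^{-1}Q(f\psi).$$

The derivative with respect to the unknowns is triangular, with $\mathcal N$ as one diagonal block. The other block is

$$(\dot w,\dot b,\dot\eta,\dot\psi')\mapsto \mathcal P\dot w+\dot b\,(\partial_b\mathcal P)(f\psi)-\big(f(i\dot\eta\psi+\dot\psi'),0\big).$$

By (4.1), $(\partial_b\mathcal P)(f\psi)$ equals $(\partial_bm\cdot f\psi,0)$ modulo the range of $\mathcal P$. We have $\partial_bm\ne0$ and $\mathcal H=\mathbb R\psi\oplus i\mathbb R\psi\oplus\psi^\perp$. So this block is invertible by Proposition 4.1.

The implicit function theorem gives a locally unique solution of (5.1), analytic in $(s^2,\psi)$. By compactness, it exists for small $s$ and all normalized $\psi$. It satisfies $b-b_c=O(s^2)$ and $w=O(s^2)$.

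By uniqueness, $\psi'(s,e^{i\vartheta}\psi)=e^{i\vartheta}\psi'(s,\psi)$. Thus $\psi'(s,\cdot)$ defines a vector field on the complex projective space of $\mathcal H$. That space has nonzero Euler characteristic, so the field has a zero $\psi_s$. If $\dim\mathcal H=1$, then $\psi'=0$ automatically, and we take $\psi_s$ independent of $s$.

### 5.2. Removal of the phase equation

At $\psi=\psi_s$, the system (5.1) says that $E=0$, that $\varphi|_{\partial M}=0$, and that

$$d_A^{*\bar g}F_A+d_A\varphi=\eta s\,(0,if\psi). \tag{5.2}$$

We show that $\eta=0$. Pairings are in $L^2(\bar g)$.

First pair (5.2) with $d_A\varphi$. By Lemma 3.1,

$$\|d_A\varphi\|^2=\eta s\,\langle(0,if\psi),d_A\varphi\rangle .$$

By (4.1), the pairing on the right would vanish if $(\bar g,A)$ were replaced by $(\bar g_0,A_0)$. These two pairs differ by $O(s)$. By the Poincaré inequality, the pairing is therefore $O(s)\|d_A\varphi\|$. Hence

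$$\|d_A\varphi\|\le C|\eta|s^2 .$$

Next pair (5.2) with $d_Ae_3=(0,-iW)$. Lemma 3.1 gives

$$|\eta|s^2\big(\|f\psi\|^2+O(s^2)\big)\le\|d_A\varphi\|\,\|W\|\le C|\eta|s^3 .$$

So $\eta=0$ for small $s$, and $\Phi=0$. Proposition 3.2 now gives (1.4) and part (a) of Theorem 1.1.

### 5.3. Loss of symmetry

The curvature of a static connection is purely magnetic. Let $\mathbf B^1,\mathbf B^2,\mathbf B^3$ be the vector fields dual to its three components in the spatial metric $g^{(3)}$. Let $\mu_1,\mu_2,\mu_3$ be the eigenvalues of $\sum_c\mathbf B^c\otimes\mathbf B^c$, and let $\mu$ be their sum.

In either signature, the eigenvalues of $T$ are $-\mu/2$ and $\mu/2-\mu_i$, $i=1,2,3$. Consequently,

$$\operatorname{tr}T^3=-3\mu_1\mu_2\mu_3=-3\det(\mathbf B^1,\mathbf B^2,\mathbf B^3)^2 .$$

By (1.4), the field $\mathbf B^3$ is, up to $O(s^2)$, normal to $\Sigma$ with length $b_cz^2$. The charged part of the curvature is $s\,df\wedge\psi_s+O(s^3)$, and $\psi_s$ has type $(1,0)$. So, to leading order, $\mathbf B^1$ and $\mathbf B^2$ are tangent to $\Sigma$, orthogonal to each other, and of squared length

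$$\tfrac12s^2z^4uf'^2|\psi_s|^2 .$$

Since $\mathrm{Ric}+3g=\gamma T$, this proves (1.5).

To prove (c), suppose that $s_j\to0$ and that the lift of $g_{s_j}$ has a Killing field $X_j$ which is not a multiple of $\partial_t$. We work in the region $0<z<1$, in either signature. Passing to a subsequence, we may assume that $\psi_{s_j}\to\psi$.

Subtract a multiple of $\partial_t$ from $X_j$ and rescale. We can then assume that the one-jet of $X_j$ at a fixed point is a unit vector orthogonal to the one-jet of $\partial_t$, for a fixed inner product on jets. The metrics converge in $C^2_{\rm loc}$. By the Killing transport equations, a subsequence of the $X_j$ converges in $C^1_{\rm loc}$. The limit is a Killing field $X$ of $g_0$ which is not a multiple of $\partial_t$.

Since $q>0$, the Ricci tensor of $g_0$ determines both the function $z$ and the splitting $TB\oplus T\tilde\Sigma$. The flow of $X$ preserves them. Hence $X=c\,\partial_t+X_\Sigma$, where $X_\Sigma$ is a Killing field of $\tilde\Sigma$.

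The flow of $X_j$ preserves the left side of (1.5). Divide by $s_j^4$ and pass to the limit. As $uf'>0$, we find that $X_\Sigma$ preserves $|\psi|$. It therefore vanishes at each of the isolated zeros of $\psi$, and there are at least three of these. A nonzero Killing field of the sphere, the plane or the hyperbolic plane has at most two zeros. So $X_\Sigma=0$, which is a contradiction. This proves Theorem 1.1. ∎

## 6. Proof of Theorem 1.2

Let $\Sigma$ be a torus and $n=1$. We realize all shapes $\tau$ on one torus with a fixed area form, so that $\Phi$ is also analytic in $\tau$. The functions $m$ and $b_c$ do not depend on $\tau$.

The operator $\mathcal N$ is invertible at $\gamma=0$. So the construction of Section 5 applies for all small $\gamma\ge0$, uniformly for $\tau$ near $\mathcal C$. The resulting solution is analytic in $(s^2,\gamma,\tau)$, in the variables of (5.1).

### 6.1. The free energy

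Let $\mathcal L'$ be the pointwise linearization of (1.2) at the normal solution. It is an exact form. Define the relative action and the free energy per unit area by

$$I=\int_M\Big(\mathcal L(g,A)-\mathcal L(g_0,A_0)-\mathcal L'(\gamma k,\xi)\Big),\qquad \mathcal E=\frac IV, \tag{6.1}$$

where $V=(2\pi/\nu)(2\pi/b)$ is the product of the inverse temperature and the area of a cell. It is also the volume of $(\bar M,\bar g_0)$.

The gravitational part of the integrand is $O(z^5)\,dv_{g_0}$, which is integrable. The Yang–Mills part is a continuous density on $\bar M$. Thus $I$ is analytic, also at $\gamma=0$.

The first variation of $I$ has no boundary terms. The gravitational ones are $O(z^2)$, and the Yang–Mills ones vanish by the boundary condition on $\xi$. So our solutions are critical points of $I$.

Give $W$ weight one and $y$ weight two. Since $I$ is even in $W$ and has no linear terms, at our solution

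$$I=I_2+I_4+O(s^6),$$

where $I_j$ is the part of weight $j$. Differentiating $I$ along $(e^{2r}y,e^rW)$ at $r=0$ gives

$$2I_2+4I_4=O(s^6). \tag{6.2}$$

Since $\varphi=0$, we have $D^*W=0$ and $I_2=\frac12\langle W,PW\rangle$. The form $W/s$ differs by $O(s^2)$ from an eigenfunction of $P$ with eigenvalue $m=O(s^2)$. Hence

$$I_2=\tfrac12s^2mV+O(s^6).$$

Define the analytic function $\beta(\gamma,\tau)$ by $m(b_s,\gamma)=-\beta s^2+O(s^4)$. Then (6.2) yields

$$\frac{I_4}{V}=\tfrac14\beta s^4+O(s^6),\qquad \mathcal E=-\tfrac14\beta s^4+O(s^6). \tag{6.3}$$

### 6.2. The coefficient at $\gamma=0$

At $\gamma=0$, the functional $I$ is the Yang–Mills energy for $\bar g_0$, relative to $A_0$. So

$$I_4=\tfrac12\big\|d\alpha+\tfrac i2W\wedge\bar W\big\|^2+\operatorname{Re}\langle DW,i\alpha\wedge W\rangle .$$

For $W=sf\psi$ the last term vanishes. Indeed, the component of $\alpha$ along $B$ contributes a purely imaginary number, and its component along $\Sigma$ contributes zero.

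Write $\alpha=s^2\alpha_2+O(s^4)$ and $J=\frac12f^2|\psi|^2\omega$. The neutral equation gives

$$d^*(d\alpha_2+J)=0,\qquad d^*\alpha_2=0,$$

with vanishing pull-back of $\alpha_2$ to $\partial M$. By (6.3),

$$\beta(0,\tau)=\frac2V\,\|d\alpha_2+J\|^2 .$$

Expand $|\psi|^2=\sum_{G\in\Lambda^*}c_Ge^{iG\cdot x}$, and put $J_G=\frac12c_Gf^2$. The unique solution of the neutral equation is

$$\alpha_2=*_\Sigma\, d_\Sigma\, p,\qquad p=\sum_{G\neq0}p_G(z)e^{iG\cdot x},\qquad (H+|G|^2)p_G=J_G .$$

The mode $G$ contributes to $V^{-1}\|d\alpha_2+J\|^2$ the amount

$$\big\|J_G-|G|^2p_G\big\|^2+|G|^2\langle p_G,Hp_G\rangle=\big\langle J_G,H(H+|G|^2)^{-1}J_G\big\rangle .$$

This formula also holds for $G=0$. By Lemma A.1, $|c_G|^2=e^{-|G|^2/2b_c}$, and (1.7) follows.

In particular $\beta(0,\tau)>0$, so $\beta>0$ for small $\gamma$ and $\tau\in\mathcal C$. Since $\partial_bm<0$, the function $b_s$ increases with $s^2$, and $s^2$ is an analytic function of $b$. Now (6.3) gives (1.6).

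### 6.3. The optimal lattice

Writing the resolvent in (1.7) as an integral of the heat semigroup, we get

$$\beta(0,\tau)=\frac12\int_0^\infty\big\langle f^2,He^{-rH}f^2\big\rangle\sum_{G\in\Lambda^*}e^{-(r+1/2b_c)|G|^2}\,dr .$$

The weight $\langle f^2,He^{-rH}f^2\rangle$ is positive and does not depend on $\tau$.

Montgomery's theorem [Mo] states that, for each $c>0$, the triangular lattice is the unique minimizer of $\sum_Ge^{-c|G|^2}$ among planar lattices of given covolume. So it is the unique minimizer of $\beta(0,\cdot)$. This minimum is nondegenerate, by Lemma A.2.

The function $\Theta=\mathcal E/m^2$ is analytic in $(\gamma,b,\tau)$ near $\gamma=0$, $b=b_c(0)$. At that point it equals $-1/(4\beta(0,\tau))$.

For $n=1$, any two choices of $a_0$ are related by a translation and a gauge transformation. By uniqueness in Section 5.1, $\Theta$ therefore depends only on the isometry class of the lattice. So it is invariant under the modular group.

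The stabilizer of the triangular point acts on its tangent plane by rotations of order three. Hence this point is critical for $\Theta(\gamma,b,\cdot)$ for all $\gamma$ and $b$ under consideration. For small $\gamma$ and $b-b_c$, the Hessian of $\Theta$ is positive on a fixed neighbourhood of this point. On the rest of $\mathcal C$, the strict inequality at $\gamma=0$, $b=b_c$ persists by compactness.

Thus the triangular lattice is the unique minimizer of $\Theta$ on $\mathcal C$. Since $m$ does not depend on $\tau$, the same is true for $\mathcal E$. ∎

## Appendix A. Two lattice computations

Here $\Sigma$ is a torus, $n=1$ and $b=b_c$.

**Lemma A.1.** *If $\psi\in\mathcal H$ is normalized, the Fourier coefficients of $|\psi|^2$ satisfy $|c_G|^2=e^{-|G|^2/2b}$.*

*Proof.* Write $\psi=\phi\,(dx_1+i\,dx_2)/\sqrt2$, and use the mean-value inner product on sections. The operator $\mathfrak a=(D_1+iD_2)/\sqrt{2b}$ satisfies $[\mathfrak a,\mathfrak a^*]=1$ and $\ker\mathfrak a=\mathbb C\phi$. So the sections $\phi_j=(\mathfrak a^*)^j\phi/\sqrt{j!}$ form an orthonormal basis.

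The unit vector $\phi_G=e^{iG\cdot x}\phi$ satisfies $\mathfrak a\phi_G=\ell\phi_G$, where $|\ell|^2=|G|^2/2b$. Hence

$$|\langle\phi_j,\phi_G\rangle|^2=\frac{|\ell|^{2j}}{j!}\,|c_G|^2 .$$

Summing over $j$ gives $1=e^{|\ell|^2}|c_G|^2$. ∎

**Lemma A.2.** *Let $c\ge1/2b$. On lattices of covolume $2\pi b$, the function $\sum_Ge^{-c|G|^2}$ has positive definite Hessian at the triangular lattice.*

*Proof.* Stretch the lattice by $e^{r/2}$ along a fixed axis, and by $e^{-r/2}$ across it. If $G$ makes the angle $\vartheta$ with the axis, then $|G|^2$ is multiplied by $\cosh r+\sinh r\cos2\vartheta$.

Put $Y=c|G|^2$. The second derivative of the corresponding term at $r=0$ is

$$(Y^2\cos^22\vartheta-Y)\,e^{-Y}.$$

Averaging over the sixfold symmetry of the lattice turns this into $(Y^2/2-Y)e^{-Y}$. For $G\ne0$ we have $|G|^2\ge4\pi b/\sqrt3$, so $Y\ge2\pi/\sqrt3>2$. Thus every term with $G\neq0$ is positive. ∎

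## References

[AEKS] M. Ammon, J. Erdmenger, P. Kerner, M. Strydom, Black hole instability induced by a magnetic field, *Phys. Lett. B* 706 (2011), 94.

[AO] J. Ambjørn, P. Olesen, Antiscreening of large magnetic fields by vector bosons, *Phys. Lett. B* 214 (1988), 565.

[BESS] Y. Bu, J. Erdmenger, J. Shock, M. Strydom, Magnetic field induced lattice ground states from holography, *JHEP* 03 (2013), 165.

[CDK1] P. T. Chruściel, E. Delay, P. Klinger, Non-singular spacetimes with a negative cosmological constant: IV. Stationary black hole solutions with matter fields, arXiv:1708.04947.

[CDK2] P. T. Chruściel, E. Delay, P. Klinger, On non-degeneracy of Riemannian Schwarzschild–anti de Sitter metrics, arXiv:1710.07597.

[CERS] D. Chouchkov, N. M. Ercolani, S. Rayan, I. M. Sigal, Ginzburg–Landau equations on Riemann surfaces of higher genus, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 37 (2020).

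[De] E. Delay, Symmetry breaking Poincaré–Einstein metrics and non-extendable boundary Killing fields, arXiv:2611.30754.

[DGP] A. Donos, J. P. Gauntlett, C. Pantelidou, Holographic Abrikosov lattices, arXiv:2001.11510.

[GL] C. R. Graham, J. M. Lee, Einstein metrics with prescribed conformal infinity on the ball, *Adv. Math.* 87 (1991), 186–225.

[Le] J. M. Lee, Fredholm operators and Einstein metrics on conformally compact manifolds, *Mem. Amer. Math. Soc.* 183 (2006).

[MNO] K. Maeda, M. Natsuume, T. Okamura, Vortex lattice for a holographic superconductor, arXiv:0910.4475.

[Mo] H. L. Montgomery, Minimal theta functions, *Glasgow Math. J.* 30 (1988), 75–85.

[NO] N. K. Nielsen, P. Olesen, An unstable Yang–Mills field mode, *Nucl. Phys. B* 144 (1978), 376.

[RWe] S. A. Ridgway, E. J. Weinberg, Static black hole solutions without rotational symmetry, *Phys. Rev. D* 52 (1995), 3440.

[RWi] E. Radu, E. Winstanley, Static axially symmetric solutions of Einstein–Yang–Mills equations with a negative cosmological constant: black hole solutions, arXiv:hep-th/0407248.

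[Sc] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.

[St] M. Strydom, A critical coupling for the magnetic instability of holographic SU(2) plasmas, arXiv:2610.14675.

[TS] T. Tzaneteas, I. M. Sigal, On Abrikosov lattice solutions of the Ginzburg–Landau equations, arXiv:1112.1897.

[Wi] E. Winstanley, Existence of stable hairy black holes in su(2) Einstein–Yang–Mills theory with a negative cosmological constant, arXiv:gr-qc/9812064.

[Wo] K. Wong, A non-abelian vortex lattice in strongly coupled systems, arXiv:1307.7839.
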